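\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title{Phantom distribution functions for all\\ stochastic recurrence equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every causal stationary solution of a stochastic recurrence equation $Z_j=A_jZ_{j-1}+B_j$, observed through a semialgebraic function, admits a phantom distribution function. No assumption on densities, irreducibility, moments or the marginal law is needed. Such a process need not be mixing, but we prove that its exceedances of any level form an absolutely regular sequence, uniformly in the level. The rate is geometric under a negative Lyapunov exponent and a moment of arbitrarily small order, and so for every stationary GARCH process. Uniform absolute regularity also holds for all causal recursions that preserve a Vapnik--Chervonenkis class, and for many order preserving ones.

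We also characterize the Markov chains all of whose observables admit a phantom distribution function, find the exact critical rates of weak dependence, and compute the phantom distribution function of the heavy-tailed Metropolis algorithm.

\noindent{\em Keywords:} Extremes; Phantom distribution function; Stochastic recurrence equation; GARCH; Absolute regularity; Weak dependence; Metropolis algorithm.

\noindent{\em MSC:} 60G70, 60G10, 60J05, 62M10.
\end{abstract}

\section{Phantom distribution functions}

Let $\{X_j\}$ be a stationary real sequence with marginal distribution function $F$. Write $M_{p,q}=\max_{p<j\le q}X_j$ and $M_n=M_{0,n}$. Following O'Brien \cite{OB}, a distribution function $G$ is a {\em phantom distribution function} for $\{X_j\}$ if
\[
\sup_{u\in\R}\big|\P(M_n\le u)-G(u)^n\big|\to0\quad\text{as }n\to\infty .
\]
When $G$ exists, the classical theory of independent maxima applies, with $G$ in place of $F$. A positive extremal index $\theta$ corresponds to $G=F^\theta$ \cite{LLR}, but the tail of $G$ may also be much lighter than that of $F$ \cite{As}.

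Doukhan, Jakubowski and Lang \cite{DJL} set out to show that phantom distribution functions are common. They proved that one exists for every $\alpha$-mixing sequence with continuous $F$. The theory has since been extended to Harris chains with an arbitrary initial law \cite{JT} and to random fields \cite{JRS}.

Mixing, however, is a fragile property of time series models. For ARMA and GARCH processes it is proved under absolute continuity assumptions on the innovations \cite{Mo,BDM}, and it fails for an autoregression with Bernoulli innovations \cite{An}. To reach models of this kind, \cite{DJL} assumes that $F$ is H\"older continuous and that a weak dependence coefficient decays at a sufficient polynomial rate. The other results we know on extremes of non-mixing recursions concern particular laws or tails; see \cite{Ch} and the monograph \cite{BuDM}.

Our main result is that the classical models need none of these assumptions. Let $Z_j=A_jZ_{j-1}+B_j$ in $\R^d$, with $(A_j,B_j)$ i.i.d. Suppose only that $Z_j$ is a stationary function of the present and past coefficients, and let $X_j$ be a polynomial in $Z_j$. We prove that the sequences $\{\1(X_j>u)\}_j$ are absolutely regular, uniformly in $u$. Hence a phantom distribution function exists, and the mixing conditions of classical extreme value theory hold for all levels. The matrices may be singular, the coefficients may be discrete, and $F$ may have atoms or any modulus of continuity.

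The usual way to treat indicators of a non-mixing process is to couple two trajectories, estimate their distance, and use the continuity of $F$ to show that the level rarely falls between them \cite{DP,DJL}. H\"older continuity of stationary laws is available for invertible maps under moment conditions; see \cite{GKM}. We do not estimate distances. Instead we pull the exceedance set back along the innovations. If it separates two trajectories at time $k$, then its preimages separate them at every earlier time, and each block of innovations has a fixed chance of ruling this out. The argument is close in spirit to the moment-free estimates of Gou\"ezel \cite{Go} for random walks on groups.

Section \ref{s2} contains an existence criterion and a converse to the mixing theorem of \cite{DJL}. All observables of an ergodic Markov chain with a non-atomic law admit a phantom distribution function if, and only if, the chain has no non-trivial asymptotically invariant sets (Theorem \ref{markov}). So some restriction on the observable in our main result is unavoidable.

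Section \ref{s3} states the main results, Theorems \ref{main} and \ref{affine}, and gives examples.

Section \ref{s4} settles two matters left open in \cite{DJL}. Theorem \ref{rates} gives the exact critical rates for four weak dependence coefficients; in particular, no rate-free theorem holds for weakly dependent sequences in general. Theorem \ref{metro} gives a closed formula for the phantom distribution function of the heavy-tailed Metropolis algorithm.

The results of Sections \ref{s3} and \ref{s4} are proved in Section \ref{s5}. References to \cite{DJL} use the numbering of its arXiv version.

\section{Existence of phantom distribution functions}\label{s2}

Put $a_u(n)=\P(M_n\le u)$, $a_u(0)=1$, and
\[
m(u)=\inf\{n\ge1:\ a_u(n)<e^{-1}\}.
\]
For an ergodic sequence, $m(u)=\infty$ exactly when $F(u)=1$. Limits as $m(u)\to\infty$ are taken over levels with $F(u)<1$.

By stationarity, $a_u(n)-a_u(n+1)=\P(M_n\le u<X_{n+1})$ is non-increasing in $n$. These differences sum to at most one, so
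\begin{equation}\label{convex}
0\le a_u(p)-a_u(p+r)\le r/p .
\end{equation}
This is the concavity of hitting time distributions \cite{HLV}. It allows gaps to be inserted with no information on $1-F(u)$. The criterion below is a variant of \cite[Theorem 2.3]{DJL}; for $\alpha$-mixing processes, the exponential approximation in it is due to Abadi and Saussol \cite{AS}.

\begin{proposition}\label{crit}
Let $\{X_j\}$ be stationary and ergodic. Suppose that for all $s,t,\eps>0$, with $p=\lceil s\,m(u)\rceil$, $q=\lceil t\,m(u)\rceil$ and $r=\lceil\eps\, m(u)\rceil$,
\begin{equation}\label{cov}
\Cov\big(\1(M_p\le u),\1(M_{p+r,p+r+q}\le u)\big)\to0\quad\text{as }m(u)\to\infty .
\end{equation}
Then
\begin{equation}\label{expo}
\sup_n\big|a_u(n)-e^{-n/m(u)}\big|\to0\quad\text{as }m(u)\to\infty,
\end{equation}
and $\{X_j\}$ admits a phantom distribution function. It can be chosen continuous if $F$ is continuous.
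\end{proposition}

\begin{proof}
By \eqref{convex}, every sequence of levels with $m(u)\to\infty$ has a subsequence along which $a_u(\lceil t\,m(u)\rceil)$ converges, for all $t>0$, to a continuous non-increasing function $\phi(t)$ with $\phi(1)=e^{-1}$. Also by \eqref{convex},
\[
0\le \P(M_p\le u,\ M_{p+r,p+r+q}\le u)-a_u(p+r+q)\le r/p .
\]
Thus $|\phi(s+t+\eps)-\phi(s)\phi(t)|\le\eps/s$ for every $\eps>0$, and $\phi(t)=e^{-t}$. Monotonicity gives \eqref{expo}.

Set $G(u)=e^{-1/m(u)}$ if $m(u)\ge2$, and $G(u)=0$ otherwise. Since $m$ is non-decreasing and right continuous, $G$ is a distribution function. In view of \eqref{expo}, it remains to consider levels with $m(u)\le m_0$, for a fixed $m_0$. For these, $G(u)^n\le e^{-n/m_0}$ and $1-F(u)\ge(1-e^{-1})/m_0$. The intersection $A$ of the corresponding half-lines $(u,\infty)$ therefore has positive probability, and $a_u(n)\le\P(X_1,\dots,X_n\notin A)\to0$ by ergodicity.

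If $F$ is continuous, choose $v_n$ with $\P(M_n\le v_n)=e^{-1}$. Then $\P(M_{[nt]}\le v_n)=G(v_n)^{[nt]}+o(1)\to e^{-t}$ for all $t>0$. By \cite[Theorem 2.3]{DJL}, this implies that a continuous phantom distribution function exists.
\end{proof}

Let $\{Z_j\}$ be a stationary Markov chain with marginal law $\pi$. Borrowing a term from ergodic theory \cite{JS}, we call it {\em strongly ergodic} if
\[
\P\big(\1_{C_k}(Z_0)\ne\1_{C_k}(Z_1)\big)\to0\quad\text{implies}\quad\pi(C_k)\big(1-\pi(C_k)\big)\to0
\]
for every sequence of measurable sets $C_k$. Every $\alpha$-mixing chain has this property.

\begin{theorem}\label{markov}
Let $\{Z_j\}$ be a stationary ergodic Markov chain with $\pi$ non-atomic. The following are equivalent:
\begin{description}
\item{\em (i)} The chain is strongly ergodic.
\item{\em (ii)} $\{g(Z_j)\}$ admits a phantom distribution function for every measurable $g$.
\item{\em (iii)} $\{g(Z_j)\}$ admits a continuous phantom distribution function whenever $g(Z_0)$ has a continuous law.
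\end{description}
\end{theorem}

\begin{proof}
Assume (i), and let $P$ be the transition operator. Put $h(z)=\P(M_q\le u\mid Z_0=z)$. By the Markov property, the covariance in \eqref{cov} is at most $\pi|h-\pi h|$ in absolute value. By \eqref{convex},
\[
\pi|Ph-h|\le\E\big|\1(M_{1,q+1}\le u)-\1(M_q\le u)\big|\le2/q ,
\]
so $\E(h(Z_1)-h(Z_0))^2=2\pi\big(h(h-Ph)\big)\le4/q$. With $C_t=\{h>t\}$ this gives
\[
\int_0^1\P\big(\1_{C_t}(Z_0)\ne\1_{C_t}(Z_1)\big)\,dt\le2q^{-1/2}.
\]
By (i), $\pi|h-\pi h|\le2\int_0^1\pi(C_t)(1-\pi(C_t))\,dt\to0$ as $q\to\infty$, uniformly in $u$. Proposition \ref{crit} yields (ii) and (iii).

If (i) fails, there are sets $C_k$ with $\P(\1_{C_k}(Z_0)\ne\1_{C_k}(Z_1))\to0$ and $\pi(C_k)\to c\in(0,1)$. Fix $\eps_i\downarrow0$ with $\eps_i<c/4$, and let $A_0$ be the whole space. Given $A_{i-1}$ of positive measure, take $A\subset A_{i-1}$ with half its measure. Choose $T_i\ge i$ such that $Z_1,\dots,Z_{T_i}$ miss $A$ with probability below $\eps_i$. Then choose $k$ such that $|\pi(C_k)-c|<\eps_i$ and $\1_{C_k}(Z_j)$ is constant for $1\le j\le2T_i$ with probability above $1-\eps_i$. For $A_i=A\cap C_k$ we get
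\[
\big|\P(Z_1,\dots,Z_n\notin A_i)-(1-c)\big|\le3\eps_i\quad\text{for }n=T_i\text{ and }n=2T_i .
\]
In particular $\pi(A_i)>0$, and the construction continues. Let $g$ be uniformly distributed in $(i,i+1]$ on $A_i\setminus A_{i+1}$, for each $i\ge0$. Its law is continuous, and $\{g>i\}=A_i$ up to a null set. A phantom distribution function for $\{g(Z_j)\}$ would force $1-c=(1-c)^2$. So (ii) and (iii) both fail.
\end{proof}

\begin{example}\label{andrews} (Autoregression with Bernoulli innovations)

Let $Z_j=(Z_{j-1}+\xi_j)/2$, where the $\xi_j$ are independent fair bits. The binary digits of $Z_j$ are $\xi_j,\xi_{j-1},\dots$. Let $C_k$ be the set of points for which most of the first $2k+1$ digits equal $1$. Then $\pi(C_k)=1/2$ and $\P(\1_{C_k}(Z_0)\ne\1_{C_k}(Z_1))=O(k^{-1/2})$. Hence some observable of this chain has a continuous law and no phantom distribution function.
\end{example}

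\section{Phantom distribution functions for random recursions}\label{s3}

\subsection{Absolute regularity of exceedances}

Let $\{\xi_j\}_{j\in\mathbb Z}$ be i.i.d.\ with values in a measurable space $E$, and let $S$ be another measurable space. Given measurable maps $f:S\times E\to S$ and $g:S\times E\to\R$, consider
\begin{equation}\label{rec}
Z_j=f(Z_{j-1},\xi_j),\qquad X_j=g(Z_{j-1},\xi_j).
\end{equation}
This includes observables that are functions of $Z_j$. A {\em causal solution} is a sequence $Z_j=H(\xi_j,\xi_{j-1},\dots)$, with $H$ measurable, that satisfies \eqref{rec} almost surely. It is stationary and ergodic. We denote the law of $Z_0$ by $\pi$.

Let $Z'_j$ and $X'_j$ be obtained by replacing $\{\xi_j\}_{j\le0}$ with an independent copy, and define
\[
\delta(r)=\sup_{u\in\R}\P\big(\1(X_k>u)\ne\1(X'_k>u)\text{ for some }k\ge r\big).
\]
The sequence $\{X'_j\}$ has the law of $\{X_j\}$ and is independent of $\{\xi_j\}_{j\le0}$. By the coupling inequality, the coefficient of absolute regularity satisfies
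\begin{equation}\label{beta}
\beta\Big(\sigma(\xi_j:j\le0),\ \sigma\big(\1(X_k>u):k\ge r\big)\Big)\le\delta(r)\quad\text{for all }u .
\end{equation}
For $N$ levels taken together, the bound is $N\delta(r)$.

A class $\cC$ of measurable subsets of $S$ is {\em admissible} if it contains all the sets $\{z:g(z,e)>u\}$ and is closed under preimages by all the maps $f(\cdot,e)$. It is a {\em VC class} if, for some $n$, no set of $n$ points has all its subsets cut out by members of $\cC$.

\begin{theorem}\label{main}
Let $\{Z_j\}$ be a causal solution of \eqref{rec}. Then $\delta(r)\to0$ in each of the following cases:
\begin{description}
\item{\em (i)} There is an admissible VC class.
\item{\em (ii)} $S=\R^d$ with the coordinatewise order, all the maps $f(\cdot,e)$ and $g(\cdot,e)$ are non-decreasing, and there are $a\le b$ in $\R^d$ with
\[
\P(Z_0\le a)>0,\qquad\P(Z_0\ge b)>0,\qquad\P(a\le Z_0\le b)\ge4/5 .
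\]
\end{description}
\end{theorem}

Let $\cC_{D,N}$ be the class of Boolean combinations of at most $N$ sets $\{\phi>0\}$, where $\phi$ is a polynomial on $\R^d$ of degree at most $D$. We call $g$ {\em semialgebraic} if all the sets $\{z:g(z,e)>u\}$ belong to a single $\cC_{D,N}$. The dependence of $g$ on $e$ is otherwise arbitrary.

\begin{theorem}\label{affine}
Let $Z_j=A_jZ_{j-1}+B_j$ in $\R^d$, where $(A_j,B_j)$ is a function of $\xi_j$, and let $g$ be semialgebraic.
\begin{description}
\item{\em (i)} For every causal solution, $\delta(r)\to0$.
\item{\em (ii)} If $\E\|A_1\|^s+\E|B_1|^s<\infty$ for some $s>0$ and the top Lyapunov exponent of $\{A_j\}$ is negative, then $\delta(r)\le Ce^{-cr}$ for some $C,c>0$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor}
In each case of Theorems \ref{main} and \ref{affine}, $\{X_j\}$ admits a phantom distribution function, which can be chosen continuous if $F$ is continuous. Conditions $D(u_n)$ of \cite{LLR} and $\Delta(u_n)$ of \cite{HHL} hold for every sequence $\{u_n\}$. In particular, every non-degenerate limit law of affinely normalized $M_n$ is an extreme value distribution.
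\end{corollary}

\begin{proof}
By \eqref{beta}, the covariance in \eqref{cov} is at most $\delta(r)$, so Proposition \ref{crit} applies. The coefficients in $D(u_n)$ and $\Delta(u_n)$ at lag $r$ are also at most $\delta(r)$. The last claim is Leadbetter's extremal types theorem \cite[Chapter 3]{LLR}.
\end{proof}

\subsection{Examples}

\begin{example} (ARMA and GARCH processes)

An affine recursion has a causal solution when $\E\log^+\|A_1\|$ and $\E\log^+|B_1|$ are finite and the top Lyapunov exponent is negative \cite{BP1}. Corollary \ref{cor} therefore covers every causal ARMA process with $\E\log^+|\xi_1|<\infty$. It also covers random coefficient autoregressions, and the coordinates and Euclidean norm of their vector versions.

Let $X_j=\sigma_j\xi_j$ be a strictly stationary GARCH$(p,q)$ process with positive intercept, $\E\xi_1=0$ and $\E\xi_1^2=1$. Then $\sigma_j^2$ is a coordinate of $Z_{j-1}$, where $\{Z_j\}$ solves an affine recursion with integrable coefficients and a negative Lyapunov exponent \cite{BP2}. By Theorem \ref{affine}(ii), its exceedances are absolutely regular at a geometric rate, uniformly in the level, whatever the law of $\xi_1$.
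\end{example}

\begin{example} (Nonlinear recursions)

Theorem \ref{main} applies to any causal solution in the following situations.
\begin{description}
\item{(a)} $S\subset\R$, and the maps $f(\cdot,e)$ and $g(\cdot,e)$ are monotone. The intervals form an admissible VC class. This includes the Lindley process and, through quantile coupling, the Poisson INGARCH$(1,1)$ process.
\item{(b)} The coordinates of $f$, and $g$, have the max-plus form $\max\{b(e),\max_i(a_i(e)+z_i)\}$. Take the complements of the lower orthants, together with $S$ and $\emptyset$.
\item{(c)} $f$ is affine and $X_j=g_0(Z_j)$, where $g_0$ is definable in an o-minimal structure, for instance built from polynomials, $\exp$ and $\log$. The sets $\{z:g_0(Az+B)>u\}$ form a VC class \cite{La}.
\item{(d)} $X_j=\phi(X_{j-1},\dots,X_{j-d})+\xi_j$, where $\phi$ is non-decreasing and possibly discontinuous, and $\xi_1$ is unbounded above and below. Case (ii) applies to $Z_j=(X_j,\dots,X_{j-d+1})$, because $d$ suitable innovations lead from any state into any given upper or lower orthant.
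\end{description}
\end{example}

\begin{remark}
These results cannot be obtained from a modulus of continuity of $F$. Let $d=1$, let $B_1$ be a fair bit, and let $A_1$ be independent of $B_1$ with a continuous law on $(0,1/2)$. The law of $Z_0$ is then continuous, but $\P(0\le Z_0\le2t)\ge\P(A_1\le t)/2$, which may tend to zero arbitrarily slowly.
\end{remark}

\begin{remark}
The supremum over $u$ in $\delta(r)$ cannot be moved inside the probability: in Example \ref{andrews}, $Z_k\ne Z'_k$ almost surely for every $k$. The same example shows that the assumption on $g$ cannot be dropped. We do not know whether Theorem \ref{affine}(i) extends to all piecewise affine contractions.
\end{remark}

\section{Phantom distribution functions for weakly dependent sequences}\label{s4}

\subsection{The critical rates}

We recall four coefficients from \cite{DDL}. Let $\phi:\R^s\to[-1,1]$ and $\psi:\R^t\to[-1,1]$, with Lipschitz constants taken in the $\ell^1$ norm. The numbers $\theta(r)$, $\eta(r)$, $\kappa(r)$ and $\lambda(r)$ are the smallest constants such that
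\[
\big|\Cov\big(\phi(X_{i_1},\dots,X_{i_s}),\psi(X_{j_1},\dots,X_{j_t})\big)\big|\le
\begin{cases}
\theta(r)\;t\Lip\psi,\\
\eta(r)\,(s\Lip\phi+t\Lip\psi),\\
\kappa(r)\;st\Lip\phi\Lip\psi,\\
\lambda(r)\,(s\Lip\phi+t\Lip\psi+st\Lip\phi\Lip\psi),
\end{cases}
\]
whenever $\min_kj_k-\max_ki_k\ge r$. Note that $\eta\le\theta$ and $\lambda\le\kappa$. As in \cite{DJL}, we assume that for some $b\in(0,1]$ and $B>0$,
\begin{equation}\label{holder}
F(x+w)-F(x)\le Bw^b,\qquad x\in\R,\ w>0 .
\end{equation}
Theorems 4.7--4.9 of \cite{DJL} require polynomial decay with exponent above $\frac{1+\sqrt5}{2}(1+\frac1b)$ for $\theta$, above $2(1+\frac1b)$ for $\eta$, and above $(1+\sqrt5)(1+\frac2b)$ for $\kappa$ and $\lambda$. The exact thresholds are as follows.

\begin{theorem}\label{rates}
Let $b\in(0,1]$.
\begin{description}
\item{\em (i)} A stationary sequence satisfying \eqref{holder} admits a continuous phantom distribution function if $\theta(r)$ or $\eta(r)$ is $o(r^{-1-1/b})$, or if $\kappa(r)$ or $\lambda(r)$ is $o(r^{-2-2/b})$.
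\item{\em (ii)} There is a stationary sequence satisfying \eqref{holder}, with $\theta(r)$ and $\eta(r)$ of order $O(r^{-1-1/b})$ and $\kappa(r)$ and $\lambda(r)$ of order $O(r^{-2-2/b})$, that admits no phantom distribution function.
\end{description}
\end{theorem}

\subsection{The Metropolis algorithm with a heavy-tailed target}

Let $p$ be a probability density on $\R$, and let $h$ be a symmetric one. From $x$, the random walk Metropolis chain proposes $y$ with density $h(y-x)$, and moves there with probability $\min\{1,p(y)/p(x)\}$. For long-tailed targets its extremal index is zero \cite{RRSS}. Proposition 4.3 of \cite{DJL} gives mild conditions under which the chain is $\alpha$-mixing, and hence has a phantom distribution function. That function was not identified there.

\begin{theorem}\label{metro}
Let $\{X_j\}$ be a stationary, $\alpha$-mixing Metropolis chain with $\sigma^2=\int t^2h(t)\,dt<\infty$. Suppose that $p$ is positive and non-increasing on some half-line $[a,\infty)$, and that $p(x+1)/p(x)\to1$ as $x\to\infty$. Then
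\[
G(u)=\exp\Big(-\frac{\sigma^2}{2\int_a^u dx/p(x)}\Big),\qquad u>a,
\]
extended by zero, is a phantom distribution function for $\{X_j\}$.
\end{theorem}

For example, if $p(x)\sim cx^{-1-\alpha}$, then for $x>0$
\[
\P\big(M_n\le x\,n^{1/(\alpha+2)}\big)\to\exp\big(-\tfrac12c\,\sigma^2(\alpha+2)\,x^{-\alpha-2}\big).
\]
The maximum grows like $n^{1/(\alpha+2)}$, against $n^{1/\alpha}$ for an independent sample from $p$.

\begin{remark}
The formula has the same form as the one known for ergodic diffusions \cite{Da}. Power tails of excursion maxima for chains with asymptotically zero drift are studied in \cite{HMW}. Theorem \ref{metro} needs neither power tails nor smoothness of $p$. We do not treat proposals of infinite variance.
\end{remark}

\section{Proofs of Theorems \ref{main}--\ref{metro}}\label{s5}

\subsection{The basic estimate}

For $\omega=(e_1,\dots,e_\ell)\in E^\ell$ write $f_\omega=f(\cdot,e_\ell)\circ\dots\circ f(\cdot,e_1)$. Put $\omega_j=(\xi_{j+1},\dots,\xi_{j+\ell})$, so that $Z_{j+\ell}=f_{\omega_j}(Z_j)$. We say that $C$ {\em splits} $K$ if $\pi(K\cap C)>0$ and $\pi(K\setminus C)>0$. For jointly measurable families of sets this is a measurable condition, by Fubini's theorem.

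\begin{lemma}\label{key}
Let $\{Z_j\}$ be a causal solution and $\cC$ an admissible class. Suppose that there are $\ell\ge1$ and a measurable set $\Gamma\subset S\times E^\ell$, with sections $\Gamma_\omega\subset S$, such that
\begin{equation}\label{split}
\P(Z_0\notin\Gamma_{\omega_0})\le\frac15,\qquad
\sup_{C\in\cC}\P\big(f_{\omega_0}^{-1}C\text{ splits }\Gamma_{\omega_0}\big)\le\frac15 .
\end{equation}
Put $J_j=\1(Z_j\notin\Gamma_{\omega_j})$. Then for $r>\ell$,
\begin{equation}\label{bound}
\delta(r)\le\sum_{n\ge r-\ell}\Big(\frac45\Big)^{n/\ell}+2\,\P\Big(\sum_{j=0}^{n-1}J_j\ge\frac n4\text{ for some }n\ge r-\ell\Big).
\end{equation}
In particular, $\delta(r)\to0$.
\end{lemma}

\begin{proof}
Fix $u$ and $k>\ell$, and put $n=k-\ell$. Define random sets backwards in time by
\[
C_{k-1}=\{z:g(z,\xi_k)>u\},\qquad C_{j-1}=f(\cdot,\xi_j)^{-1}C_j .
\]
Each $C_j$ belongs to $\cC$ and is determined by $\xi_{j+1},\dots,\xi_k$. Almost surely, for $0\le j<k$,
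\[
\1(X_k>u)=\1_{C_j}(Z_j),\qquad\1(X'_k>u)=\1_{C_j}(Z'_j).
\]
For $0\le j<n$, let $I_j$ be the indicator that $C_j$ splits $\Gamma_{\omega_j}$, and let $J'_j=\1(Z'_j\notin\Gamma_{\omega_j})$.

If $I_j=0$, then one of the sets $\Gamma_{\omega_j}\cap C_j$ and $\Gamma_{\omega_j}\setminus C_j$ is $\pi$-null. Each of $Z_j$ and $Z'_j$ has law $\pi$ and is independent of $\xi_{j+1},\dots,\xi_k$, so almost surely neither lies in this null set. Hence $I_j=J_j=J'_j=0$ implies $\1_{C_j}(Z_j)=\1_{C_j}(Z'_j)$ almost surely. A disagreement at time $k$ therefore forces $I_j+J_j+J'_j\ge1$ for every $j<n$, and so
\begin{equation}\label{three}
\sum_{j<n}I_j\ge\frac n2\quad\text{or}\quad\sum_{j<n}J_j\ge\frac n4\quad\text{or}\quad\sum_{j<n}J'_j\ge\frac n4 .
\end{equation}

We have $C_j=f_{\omega_j}^{-1}C_{j+\ell}$, and $\omega_j$ is independent of $\xi_{j+\ell+1},\dots,\xi_k$. The latter variables determine $C_{j+\ell}$ and $I_{j+\ell},I_{j+2\ell},\dots$. By \eqref{split},
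\[
\E\big(4^{I_j}\mid\xi_{j+\ell+1},\dots,\xi_k\big)\le\frac85 .
\]
Iterate this within each residue class modulo $\ell$, and combine the $\ell$ classes by H\"older's inequality. This gives $\E\,4^{\sum_{j<n}I_j/\ell}\le(8/5)^{n/\ell}$. By Markov's inequality, the first event in \eqref{three} has probability at most $(4/5)^{n/\ell}$, and we sum this over $k\ge r$.

The other two events in \eqref{three} do not involve $u$, and $\{J'_j\}$ has the law of $\{J_j\}$. This proves \eqref{bound}. Finally, $\{J_j\}$ is stationary and ergodic with mean at most $1/5$, so the last term of \eqref{bound} tends to zero by the ergodic theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\em Case (i).} We use the following theorem of Adams and Nobel \cite{AN}. Let $\cC$ be a VC class of measurable sets in a probability space $(S,\pi)$, and let $\eps>0$. Then there is a finite measurable partition of $S$ such that, for every $C\in\cC$, the cells split by $C$ have total measure at most $\eps$.

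Take such a partition with $\eps=1/10$. By causality and martingale convergence, for large $\ell$ there is a measurable choice of a cell $D(\omega)$, $\omega\in E^\ell$, with
\[
\P\big(Z_\ell\notin D(\omega_0)\big)\le1/10 .
\]
Put $\Gamma_\omega=f_\omega^{-1}D(\omega)$. The first inequality in \eqref{split} holds.

Fix $C\in\cC$. The law $\pi$ is the average of its images under $f_{\omega_0}$, so the preimage of a fixed $\pi$-null set is almost surely $\pi$-null. Hence, almost surely, $f_{\omega_0}^{-1}C$ can split $\Gamma_{\omega_0}$ only if $C$ splits $D(\omega_0)$. In that event, either $Z_\ell\notin D(\omega_0)$, or $Z_\ell$ lies in a cell split by $C$. Each alternative has probability at most $1/10$. Thus \eqref{split} holds, and Lemma \ref{key} applies.

\medskip
{\em Case (ii).} The class $\cC$ of increasing Borel sets is admissible. Put $L=\{z\le a\}$, $U=\{z\ge b\}$ and $c_0=\min\{\pi(L),\pi(U)\}>0$. Let $\cG_j=\sigma(\xi_0,\dots,\xi_{-j+1})$. For $C\in\cC$ consider the martingale
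\[
h_j=\P(Z_0\in C\mid\cG_j)=\pi(C^j),
\]
where $C^j\in\cC$ is the preimage of $C$ under $f(\cdot,\xi_0)\circ\dots\circ f(\cdot,\xi_{-j+1})$. We claim that
\begin{equation}\label{unif}
\sup_{C\in\cC}\E\,h_\ell(1-h_\ell)\to0\quad\text{as }\ell\to\infty .
\end{equation}

An increasing set either misses $L$ or contains $U$. So its indicator has covariance at least $c_0h_0(1-h_0)$ in absolute value with $\1_L$ or with $\1_U$, under $\pi$. Given $\eps>0$, choose $i$ such that $\1_L(Z_0)$ and $\1_U(Z_0)$ are within $\eps$, in $L^1$, of their conditional expectations given $\cG_i$. Then
\[
c_0h_0(1-h_0)\le\E|h_i-h_0|+\eps\quad\text{for every }C\in\cC .
\]
Applying this to $C^j$, conditionally on $\cG_j$, gives $c_0\E h_j(1-h_j)\le\E|h_{j+i}-h_j|+\eps$. By orthogonality of martingale increments, some $j\in\{0,i,\dots,(n-1)i\}$ has $\E(h_{j+i}-h_j)^2\le1/n$. Since $\E h_j(1-h_j)$ is non-increasing in $j$, we obtain $c_0\E h_\ell(1-h_\ell)\le n^{-1/2}+\eps$ for all $\ell\ge ni$. This proves \eqref{unif}.

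Take $\Gamma_\omega=\{z:a\le z\le b\}$ for all $\omega$. An increasing set that splits this interval contains $U$ and misses $L$. Hence the probability that $C^\ell$ splits it is at most $c_0^{-2}\E h_\ell(1-h_\ell)$. So \eqref{split} holds for large $\ell$, and Lemma \ref{key} applies. \qed

\subsection{Proof of Theorem \ref{affine}}

The class $\cC_{D,N}$ is closed under affine preimages, and it is a VC class \cite[Section 2.6]{VW}. So (i) follows from Theorem \ref{main}(i). For (ii) we need \eqref{split} with a set $\Gamma$ for which the last term of \eqref{bound} can be estimated. Let $V$ be the space of polynomials of degree at most $D$.

\begin{lemma}\label{ratio}
For every causal solution and every $\eps>0$,
\[
\sup_{\phi\in V}\P\big(|\phi(Z'_\ell)-\phi(Z_\ell)|>\eps|\phi(Z_\ell)|\big)\to0\quad\text{as }\ell\to\infty .
\]
\end{lemma}

\begin{proof}
The pair $(Z_\ell,Z'_\ell)$ has the law of $(Z,Z^{(\ell)})$, where $Z=Z_0$ and $Z^{(\ell)}$ is obtained by resampling $\{\xi_j\}_{j\le-\ell}$. Approximation by functions of finitely many $\xi_j$ shows that $\psi(Z^{(\ell)})\to\psi(Z)$ in probability for every measurable real function $\psi$.

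Suppose that the lemma fails along $\ell_n\to\infty$ and $\phi_n\in V$. After passing to a subsequence we can write
\[
\phi_n=\sum_{i=1}^kt_{n,i}\psi_i,\qquad t_{n,i}>0,\quad t_{n,i+1}/t_{n,i}\to0,
\]
with fixed $\psi_i\in V$. Indeed, fix an inner product on $V$, let $\psi_1$ be a limit point of $\phi_n/\|\phi_n\|$, put $t_{n,1}=\langle\phi_n,\psi_1\rangle$, and repeat with the remainder in the orthogonal complement of $\psi_1$. Stop when the remainder vanishes along a subsequence.

Along a further subsequence, the functions $\psi_i$ and $\1(\psi_i=0)$ evaluated at $Z^{(\ell_n)}$ converge almost surely to their values at $Z$. If all $\psi_i(Z)$ vanish, then eventually $\phi_n(Z^{(\ell_n)})=\phi_n(Z)=0$. Otherwise let $i$ be the first index with $\psi_i(Z)\ne0$. Both $\phi_n(Z)/t_{n,i}$ and $\phi_n(Z^{(\ell_n)})/t_{n,i}$ then converge to $\psi_i(Z)$. In either case the event in the lemma eventually fails, which is a contradiction.
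\end{proof}

\begin{lemma}\label{compact}
For every causal solution and every compact $K\subset\supp\pi$,
\[
\sup_{C\in\cC_{D,N}}\P\big(f_{\omega_0}^{-1}C\text{ splits }K\big)\to0\quad\text{as }\ell\to\infty .
\]
\end{lemma}

\begin{proof}
By a union bound it suffices to treat $C=\{\phi>0\}$ with $\phi\in V$. Let $n$ be the dimension of the space of restrictions of $V$ to $\supp\pi$. Let $W_1,\dots,W_n$ be independent with law $\pi$, and independent of $\omega_0$.

A polynomial that vanishes $\pi$-almost everywhere vanishes on $\supp\pi$. Choosing the points one at a time, we see that with positive probability evaluation at $W_1,\dots,W_n$ is injective on these restrictions. Hence there are a constant $\Lambda$ and an event $\Omega_0\in\sigma(W_1,\dots,W_n)$ of positive probability on which
\[
\psi(z)=\sum_ic_i(z)\psi(W_i),\qquad\sum_ic_i(z)=1,\qquad\sum_i|c_i(z)|\le\Lambda,
\]
for all $\psi\in V$ and $z\in K$. Neither $\Lambda$ nor $\Omega_0$ depends on $\ell$ or $\phi$.

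Take $\psi=\phi\circ f_{\omega_0}\in V$. If $\Omega_0$ occurs and $|\psi(W_i)-\psi(W_1)|\le|\psi(W_1)|/(2\Lambda)$ for all $i$, then $|\psi-\psi(W_1)|\le|\psi(W_1)|/2$ on $K$. In that case $\{\psi>0\}$ does not split $K$. For $i\ge2$, the pair $(\psi(W_1),\psi(W_i))$ has the law of $(\phi(Z_\ell),\phi(Z'_\ell))$. Therefore
\[
\P(\Omega_0)\,\P\big(f_{\omega_0}^{-1}C\text{ splits }K\big)\le n\,\P\Big(|\phi(Z'_\ell)-\phi(Z_\ell)|>\frac{|\phi(Z_\ell)|}{2\Lambda}\Big),
\]
and Lemma \ref{ratio} completes the proof.
\end{proof}

Now assume the hypotheses of (ii). For some $k$ we have $\E\log\|A_k\cdots A_1\|<0$. After decreasing $s$, we may therefore assume that $s\le1$ and $\E\|A_k\cdots A_1\|^s<1$. Thus $\E\|A_j\cdots A_1\|^s$ decays geometrically, and the series representing $Z_0$ gives $\E|Z_0|^s<\infty$. For $\varrho<1$ close to one, the function
\[
Q(z)=\sum_{j\ge0}\varrho^{-j}\,\E|A_j\cdots A_1z|^s
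\]
is subadditive and comparable to $|z|^s$, and it satisfies $\E Q(A_1z)\le\varrho Q(z)$.

Put $b_0=\E Q(B_1)$, and choose $L>0$ so large that $\varrho_1=(1+b_0/L)\varrho^{1/8}<1$. Let $W=L+Q$, and let $P$ be the transition operator. Then $PW\le L+\varrho Q+b_0$. Hence $PW\le(1+b_0/L)W$ everywhere, and $PW\le\varrho^{1/2}W$ on $\{|z|>R\}$ for large $R$. The sequence
\[
W(Z_n)\prod_{j=0}^{n-1}\frac{W(Z_j)}{PW(Z_j)}
\]
is a martingale. It is at least $L\varrho_1^{-n}$ when $|Z_j|>R$ for at least $n/4$ indices $j<n$. So this event has probability at most $\varrho_1^n\,\E W(Z_0)/L$.

Increase $R$ so that $\P(|Z_0|>R)\le1/5$, and take $\Gamma_\omega=\{z\in\supp\pi:|z|\le R\}$ for all $\omega$. Lemma \ref{compact} gives \eqref{split} for large $\ell$. Both terms of \eqref{bound} now decay geometrically. \qed

\subsection{Proof of Theorem \ref{rates}}

(i) Covariances of bounded Lipschitz functions of finitely many coordinates vanish at large lags, so the sequence is ergodic. We check \eqref{cov}. Write $m=m(u)$, fix $c>0$, and put $w=cm^{-1/b}$. Let $\chi$ equal $1$ on $(-\infty,u]$, vanish on $[u+w,\infty)$, and be linear in between.

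Replace the two indicators in \eqref{cov} by $\chi$ of the corresponding maxima. By \eqref{holder}, the covariance changes by at most $(p+q)Bw^b=O(c^b)$. The new functions have Lipschitz constant $1/w$, and $(p+q)/w=O(m^{1+1/b}/c)$. Since $r\ge\eps m$, each of the four assumptions makes their covariance tend to zero. Let $c\to0$ and apply Proposition \ref{crit}.

\medskip
(ii) Put $n_k=4^k$ for $k\ge1$. Let $\{\zeta^k_j\}_j$ be a stationary chain on $\{0,1\}$ that at each step is replaced by a fresh fair bit with probability $1/n_k$, and otherwise stays put. Let $U_j$ be uniform on $(0,1)$. All these chains and variables are independent. The intervals $I_k=(1/n_k,3/n_k)$ are disjoint. Define $X_j=-V_j^{1/b}$, where
\[
V_j=\begin{cases}
(U_j+1/n_k)/2&\text{if $U_j\in I_k$ and $\zeta^k_j=1$},\\
(U_j+3/n_k)/2&\text{if $U_j\in I_k$ and $\zeta^k_j=0$},\\
U_j&\text{if $U_j\notin\bigcup_kI_k$}.
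\end{cases}
\]
Each $V_j$ is uniform, so \eqref{holder} holds with $B=1$.

Given all the chains, the $X_j$ are independent. The covariance defining the coefficients therefore equals $\Cov(\Phi,\Psi)$, where $\Phi$ and $\Psi$ are the conditional expectations of the two functions given the chains. Changing the $k$-th chain affects $X_j$ only if $U_j\in I_k$. So it changes $\Phi$ by at most $\min\{2,d_ks\Lip\phi\}$ and $\Psi$ by at most $d_kt\Lip\psi$, where $d_k=(2/n_k)(3/n_k)^{1/b}$.

Expand the covariance into martingale increments, revealing one chain at a time. The $k$-th chain passes a gap of length $r$ without replacement with probability at most $e^{-r/n_k}$. Hence
\[
|\Cov(\Phi,\Psi)|\le\sum_ke^{-r/n_k}\min\{2,d_ks\Lip\phi\}\,d_kt\Lip\psi .
\]
It follows that $\theta(r)\le2\sum_kd_ke^{-r/n_k}=O(r^{-1-1/b})$ and $\kappa(r)\le\sum_kd_k^2e^{-r/n_k}=O(r^{-2-2/b})$. The same bounds hold for $\eta$ and $\lambda$ respectively.

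Let $u_k=-(2/n_k)^{1/b}$. Given the chains, $X_j>u_k$ with probability $(1+2\zeta_j^k)/n_k$. Hence, for $t>0$,
\[
\P\big(M_{\lceil tn_k\rceil}\le u_k\big)\to\ell(t)=\E\exp\Big(-\int_0^t(1+2\zeta_v)\,dv\Big),
\]
where $\zeta$ is a fair bit resampled at rate one. A phantom distribution function would give $\ell(t)=\ell(1)^t$, and then $\ell(t)=e^{-2t}$ because $\ell'(0)=-2$. But $\ell(t)>e^{-2t}$ by Jensen's inequality. \qed

\subsection{Proof of Theorem \ref{metro}}

The chain is reversible with respect to $\pi(dx)=p(x)\,dx$. Its Dirichlet form is
\[
\cE(\phi)=\tfrac12\E\big(\phi(X_1)-\phi(X_0)\big)^2=\int_0^\infty h(t)\int_\R\big(\phi(x+t)-\phi(x)\big)^2\min\{p(x),p(x+t)\}\,dx\,dt .
\]
Put $I(u)=\int_a^udx/p(x)$ and $\rho=\rho(u)=\sigma^2/(2I(u))$, which tends to zero as $u\to\infty$. Let $\tau=\min\{j\ge0:X_j>u\}$ and $\phi_u(x)=\E_x(1-\rho)^\tau$.

We start from the standard Dirichlet principle (cf.\ \cite[Chapter 3]{AF}). The operator $T=\mathrm{Id}-(1-\rho)P$ is symmetric and positive on $L^2(\pi)$. We have $T\phi_u=0$ on $(-\infty,u]$ and $\phi_u=1$ on $(u,\infty)$. Therefore $\phi_u$ minimizes $\langle\phi,T\phi\rangle$ among functions equal to $1$ on $(u,\infty)$, and the minimum is $\langle1,T\phi_u\rangle=\rho\,\pi(\phi_u)$. That is,
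\begin{equation}\label{dirichlet}
\E(1-\rho)^\tau=\min\Big\{\frac{1-\rho}{\rho}\,\cE(\phi)+\pi(\phi^2):\ \phi=1\text{ on }(u,\infty)\Big\}.
\end{equation}
We show that this quantity tends to $1/2$.

{\em Upper bound.} Let $\psi(x)=I(x)/I(u)$ on $[a,u]$, with $\psi=0$ to the left of $a$ and $\psi=1$ to the right of $u$. If $x+t>a$, monotonicity of $p$ gives $\psi(x+t)-\psi(x)\le t/\big(I(u)p(x+t)\big)$. Also $\int(\psi(x+t)-\psi(x))\,dx=t$. Hence
\[
\cE(\psi)\le\frac1{I(u)}\int_0^\infty t^2h(t)\,dt=\rho .
\]
As $u\to\infty$, $\psi$ tends to zero pointwise. The test function $(1+\psi)/2$ thus shows that \eqref{dirichlet} is at most $1/2+o(1)$. In particular, $\cE(\phi_u)\to0$.

{\em Lower bound.} For every $r$, the function $\phi_u$, which takes values in $[0,1]$, satisfies
\[
\Var\phi_u(X_0)=\Cov\big(\phi_u(X_0),\phi_u(X_r)\big)+\tfrac12\E\big(\phi_u(X_r)-\phi_u(X_0)\big)^2\le\alpha(r)+r^2\cE(\phi_u).
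\]
So every sequence of levels tending to infinity has a subsequence along which $\phi_u$ converges in $L^2(\pi)$ to a constant $c$.

Fix $t>0$ and $y\in[a,a+t)$. Put $y_i=y+it$, and let $n$ be the first index with $y_n>u$. Since $1/p$ is non-decreasing, $\sum_{i=1}^n1/p(y_i)\le I(u+2t)/t$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^n\big(\phi_u(y_i)-\phi_u(y_{i-1})\big)^2p(y_i)\ge\frac{t\,(1-\phi_u(y))^2}{I(u+2t)} .
\]
Integrate over $y\in[a,a+t)$. The density $p$ is bounded below on this interval, and $I(u+2t)/I(u)\to1$ by the tail assumption. So the inner integral in $\cE(\phi_u)$ is at least $\big(t^2(1-c)^2+o(1)\big)/I(u)$. Fatou's lemma gives $\liminf\cE(\phi_u)/\rho\ge(1-c)^2$. Along the subsequence, the lower limit of \eqref{dirichlet} is therefore at least $(1-c)^2+c^2\ge1/2$.

Thus $\E(1-\rho)^\tau\to1/2$. Mixing gives \eqref{cov}, so by \eqref{expo} the variable $\tau/m(u)$ converges in law to a standard exponential one. If $\rho(u)m(u)\to y\in[0,\infty]$ along a subsequence, then $\E(1-\rho)^\tau\to1/(1+y)$, and so $y=1$. Hence $\rho(u)m(u)\to1$, and \eqref{expo} becomes
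\[
\sup_n\big|\P(M_n\le u)-G(u)^n\big|\to0\quad\text{as }u\to\infty .
\]
On levels bounded above, both $\P(M_n\le u)$ and $G(u)^n$ tend to zero uniformly as $n\to\infty$. So $G$ is a phantom distribution function. \qed

\begin{thebibliography}{99}
\small
\bibitem{AS} M. Abadi and B. Saussol, Hitting and returning to rare events for all alpha-mixing processes, {\em Stochastic Process. Appl.} 121 (2011), 314--323.
\bibitem{AN} T. M. Adams and A. B. Nobel, Uniform approximation of Vapnik--Chervonenkis classes, {\em Bernoulli} 18 (2012), 1310--1319.
\bibitem{AF} D. Aldous and J. A. Fill, {\em Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.
\bibitem{An} D. W. K. Andrews, Non-strong mixing autoregressive processes, {\em J. Appl. Probab.} 21 (1984), 930--934.
\bibitem{As} S. Asmussen, Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities, {\em Ann. Appl. Probab.} 8 (1998), 354--374.
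\bibitem{BDM} B. Basrak, R. A. Davis and T. Mikosch, Regular variation of GARCH processes, {\em Stochastic Process. Appl.} 99 (2002), 95--115.
\bibitem{BP1} P. Bougerol and N. Picard, Strict stationarity of generalized autoregressive processes, {\em Ann. Probab.} 20 (1992), 1714--1730.
\bibitem{BP2} P. Bougerol and N. Picard, Stationarity of GARCH processes and of some nonnegative time series, {\em J. Econometrics} 52 (1992), 115--127.
\bibitem{BuDM} D. Buraczewski, E. Damek and T. Mikosch, {\em Stochastic Models with Power-Law Tails}, Springer, 2016.
\bibitem{Ch} M. R. Chernick, A limit theorem for the maximum of autoregressive processes with uniform marginal distributions, {\em Ann. Probab.} 9 (1981), 145--149.
\bibitem{Da} R. A. Davis, Maximum and minimum of one-dimensional diffusions, {\em Stochastic Process. Appl.} 13 (1982), 1--9.
\bibitem{DDL} J. Dedecker, P. Doukhan, G. Lang, J. R. Le\'on, S. Louhichi and C. Prieur, {\em Weak Dependence: With Examples and Applications}, Lecture Notes in Statistics 190, Springer, 2007.
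\bibitem{DP} J. Dedecker and C. Prieur, New dependence coefficients. Examples and applications to statistics, {\em Probab. Theory Related Fields} 132 (2005), 203--236.
\bibitem{DJL} P. Doukhan, A. Jakubowski and G. Lang, Phantom distribution functions for some stationary sequences, {\em Extremes} 18 (2015), 697--725; arXiv:1509.05449.
\bibitem{GKM} A. Gorodetski, V. Kleptsyn and G. Monakov, H\"older regularity of stationary measures, arXiv:2209.12342.
\bibitem{Go} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, {\em Tunisian J. Math.} 4 (2022), 635--671.
\bibitem{HLV} N. Haydn, Y. Lacroix and S. Vaienti, Hitting and return times in ergodic dynamical systems, {\em Ann. Probab.} 33 (2005), 2043--2050.
\bibitem{HMW} O. Hryniv, M. V. Menshikov and A. R. Wade, Excursions and path functionals for stochastic processes with asymptotically zero drifts, {\em Stochastic Process. Appl.} 123 (2013), 1891--1921.
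\bibitem{HHL} T. Hsing, J. H\"usler and M. R. Leadbetter, On the exceedance point process for a stationary sequence, {\em Probab. Theory Related Fields} 78 (1988), 97--112.
\bibitem{JRS} A. Jakubowski, I. Rodionov and N. Soja-Kukie{\l}a, Directional phantom distribution functions for stationary random fields, {\em Bernoulli} 27 (2021); arXiv:2004.06767.
\bibitem{JT} A. Jakubowski and P. Truszczy\'nski, Quenched phantom distribution functions for Markov chains, {\em Statist. Probab. Lett.} 137 (2018); arXiv:1801.02587.
\bibitem{JS} V. F. R. Jones and K. Schmidt, Asymptotically invariant sequences and approximate finiteness, {\em Amer. J. Math.} 109 (1987), 91--114.
\bibitem{La} M. C. Laskowski, Vapnik--Chervonenkis classes of definable sets, {\em J. London Math. Soc.} 45 (1992), 377--384.
\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, {\em Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.
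\bibitem{Mo} A. Mokkadem, Mixing properties of ARMA processes, {\em Stochastic Process. Appl.} 29 (1988), 309--315.
\bibitem{OB} G. L. O'Brien, Extreme values for stationary and Markov sequences, {\em Ann. Probab.} 15 (1987), 281--291.
\bibitem{RRSS} G. O. Roberts, J. S. Rosenthal, J. Segers and B. Sousa, Extremal indices, geometric ergodicity of Markov chains, and MCMC, {\em Extremes} 9 (2006), 213--229.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner, {\em Weak Convergence and Empirical Processes}, Springer, 1996.
\end{thebibliography}

\end{document}
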